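\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\inn}{int}

\begin{document}

\begin{abstract}
By a theorem of Hanke, Neftin and Wadsworth, a tame division algebra $D$
with Henselian center $F$ is a crossed product exactly when some maximal
subfield of its residue algebra $\ovl D$ is Galois over $\ovl F$. We give a
short proof, valid in all characteristics and for all value groups, which
needs neither the Galois theory of graded fields nor the correspondence
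between tame and graded division algebras. The main point is that the
normalizer of a Galois maximal subfield of $D$ stabilizes a maximal subfield
of $\ovl D$.
\end{abstract}

\title[The crossed product criterion for tame division algebras]
{A short proof of the crossed product criterion for tame division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $F$. One
says that $D$ is a \emph{crossed product} when one of its maximal subfields
is a Galois extension of $F$. Amitsur \cite{amitsur} showed that this can
fail, and many later examples were detected by means of a valuation.

Suppose that $F$ is Henselian, so that its valuation has a unique extension
to $D$. Then one may try to read off the crossed product property from the
residue algebra $\ovl D$. Arguments of this kind appear in the constructions
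of Saltman \cite{saltman} and Brussel \cite{brussel}. For algebras with an
unramified splitting field, Jacob and Wadsworth
\cite[Theorem~5.15(b)]{jw} obtained a necessary condition, and Hanke
\cite{hanke} a necessary and sufficient one. Hanke, Neftin and Wadsworth
extended the latter to all \emph{tame} algebras, those with a tamely ramified
splitting field:

\begin{thm}[{\cite[Theorem~1.1]{hnw}}]\label{main.thm}
Let $D$ be a tame division algebra, finite-dimensional over its Henselian
center $F$. Then $D$ is a crossed product if and only if some maximal
subfield of $\ovl D$ is Galois over $\ovl F$.
\end{thm}

They applied it to locate the noncrossed products in the tame Brauer group
when $\ovl F$ is a global field \cite[\S4]{hnw}. Our purpose is to give a
simpler proof of the theorem.

The harder implication is ``only if''. If $M$ is a Galois maximal subfield of
$D$, the field $\ovl M\cdot Z(\ovl D)$ used in \cite{jw,hanke} can be too
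small, and it has to be enlarged without losing normality over $\ovl F$. The
proof in \cite{hnw}, the only one we know of, takes place in the graded
algebra $\gr(D)$. It analyzes four canonical subalgebras, selects a maximal
graded subfield $\mathsf T$ in one of them, and shows by a series of degree
comparisons that $(\gr(M)\cap C_{\gr(D)}(\mathsf T))\cdot\mathsf T$ has a
large enough component of degree~$0$. It relies on the theory of normal and
Galois extensions of graded fields \cite{hw-fields,mw} and, for the converse,
on the correspondence between tame and graded division algebras \cite{hw}.
See \cite{tw} for an account of these methods.

Here we leave $M$ unchanged and let its normalizer $N\subseteq D^\times$ act
on $\ovl D$. We take a subfield $L\supseteq\ovl M$ which is maximal subject to
being $N$-stable, and show that it equals its centralizer $E$. Since
commutators have value $0$, the actions of $M^\times$ and $N$ on $E$ commute.
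So if an element of $M^\times$ acts on $E$ as conjugation by some $u\in E$,
then $L(u)$ is $N$-stable, and therefore $u\in L$. Galois descent now shows
that $E$ is spanned over $L$ by the fixed points of $M^\times$, and tameness
says that these lie in $\ovl M$. The ``if'' implication is also proved by a
maximality argument, in which a single radical is adjoined inside $D$.

Apart from standard facts on division algebras and valuations, we quote one
result, the passage from normal to Galois maximal subfields due to Saltman
and Hanke (Proposition~\ref{saltman.prop}). It involves no valuation, is
quoted in \cite{hnw} for the same purpose, and is needed only when $\ovl F$
is imperfect.

Several ingredients are borrowed. The two lemmas of \S\ref{valued.sec} are
known in substance, and we prove them for completeness. The first is a
familiar use of Wedderburn's factorization theorem, cf.~\cite{jw,tw}. The
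second comes from the equality $Z(\gr(D))=\gr(F)$ of
\cite[Proposition~4.3]{hw} and the maximality of $\gr(M)$, both of which are
used in \cite{hnw}. For the ``if'' implication we build the same kind of
field as \cite{hnw} does, an inertial lift with radicals adjoined, and we
obtain roots of unity from commutators as in \cite{tw-ramified}. The
normalizer of a Galois maximal subfield was used by Motiee \cite{motiee} to
shorten the study of Amitsur's totally ramified Laurent series algebras.

\section{Valued algebras}\label{valued.sec}

Throughout, $(F,v)$ is a Henselian field and $D$ is a finite-dimensional
division algebra with center $F$. Subfields and subalgebras of $D$ contain
$F$. We let $p$ be the characteristic of $\ovl F$ if this is positive, and
$p=1$ otherwise. Centralizers in $A$ are denoted by $C_A(\,\cdot\,)$, and
conjugation by $u$ is denoted by $\inn(u)$.

\subsection{Residues and leading terms}

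The facts recalled here can be found in \cite{jw,tw}. A subalgebra
$A\subseteq D$ has a residue division algebra $\ovl A$, a totally ordered
abelian value group $\Gamma_A$, and a graded ring
\[
\gr(A)\,=\,\bigoplus_{\gamma\in\Gamma_A}
\{x\in A\mid v(x)\geq\gamma\}\big/\{x\in A\mid v(x)>\gamma\}
\]
whose component of degree $0$ is $\ovl A$. For $x\in A^\times$ we write
$\wt x$ for its image in the component of degree $v(x)$. One has
$\wt{xy}=\wt x\,\wt y$, and $\gr(A)$ has no zero divisors. If $(a_i)$ is an
$\ovl F$-basis of $\ovl D$ and the values of $x_j\in D^\times$ form a system
of representatives for $\Gamma_D/\Gamma_F$, then comparing homogeneous
components shows that
\begin{equation}\label{basis.equ}
\text{the products }a_i\,\wt{x_j}\text{ form a basis of }\gr(D)
\text{ over }\gr(F).
\end{equation}

Every subfield $K$ of $D$ is Henselian. In particular, for a prime
$\ell\neq p$, an element of $K$ of value $0$ whose residue is an $\ell$-th
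power in $\ovl K$ is an $\ell$-th power in $K$, and the $\ell$-th roots of
unity in $\ovl K$ lift to $K$.

\begin{lem}\label{central.lem}
Let $A$ be a subalgebra of $D$ with center $K$, and let $x\in A^\times$. If
$\wt x$ is central in $\gr(A)$, then $\wt x^{\,q}\in\gr(K)$ for some power $q$
of $p$.
\end{lem}

\begin{proof}
By Wedderburn's factorization theorem \cite[(16.9)]{lam}, the minimal
polynomial of $x$ over $K$ is a product $(X-x_1)\cdots(X-x_r)$ in $A[X]$,
with each $x_i$ conjugate to $x$ in $A$. By hypothesis $\wt{x_i}=\wt x$ for
all $i$. Let $q$ be the largest power of $p$ dividing $r$, so that
$\binom rq\neq0$ in $\ovl K$. Up to sign, the coefficient $c\in K$ of
$X^{r-q}$ is a sum of $\binom rq$ products $x_{i_1}\cdots x_{i_q}$. Hence
$\wt c=\pm\binom rq\wt x^{\,q}$.
\end{proof}

\subsection{Tame division algebras}

The group $D^\times$ acts on the $\ovl F$-algebra $\ovl D$, an element $d$
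acting by $\ovl x\mapsto\ovl{dxd^{-1}}=\wt d\,\ovl x\,\wt d^{\,-1}$. If
$v(d)=0$, then $d$ acts as $\inn(\ovl d)$. Restriction to the center therefore
defines a homomorphism $\theta_D\colon\Gamma_D\to\Aut(Z(\ovl D)/\ovl F)$. As
in \cite[\S2.5]{hnw}, we use tameness in the following standard form
(cf.~\cite[\S6]{jw}): $D$ is tame if and only if
\begin{enumerate}
\item[(T1)] $[D:F]=[\ovl D:\ovl F]\,|\Gamma_D:\Gamma_F|$;
\item[(T2)] $Z(\ovl D)$ is separable over $\ovl F$;
\item[(T3)] $|\ker\theta_D:\Gamma_F|$ is prime to $p$.
\end{enumerate}
For subalgebras $B\subseteq A$ of $D$, condition (T1) implies
\begin{equation}\label{defectless.equ}
[A:B]\,=\,[\ovl A:\ovl B]\,|\Gamma_A:\Gamma_B|.
\end{equation}
Indeed, the fundamental inequality gives $\geq$ at each step of
$F\subseteq B\subseteq A\subseteq D$, and the product of the three
inequalities is an equality.

\begin{lem}\label{fixed.lem}
Let $D$ be tame and let $M$ be a maximal subfield of $D$. Then $\ovl M$ is
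the set of elements of $\ovl D$ fixed by $M^\times$.
\end{lem}

\begin{proof}
We first check that $\gr(D)$ has center $\gr(F)$. The center is spanned by its
homogeneous elements, so let $\wt x$ be central. Then $v(x)\in\ker\theta_D$,
and $\wt x^{\,q}\in\gr(F)$ for a power $q$ of $p$ by Lemma~\ref{central.lem}.
By (T3) we get $v(x)\in\Gamma_F$, and after scaling by $F^\times$ we may
assume $v(x)=0$. Now $\wt x\in Z(\ovl D)$ is purely inseparable over $\ovl F$,
so it lies in $\ovl F$ by (T2).

Let $n=\deg D=[M:F]$. By \eqref{basis.equ} and (T1), inverting the nonzero
elements of $\gr(F)$ turns $\gr(D)$ into a domain $Q$ of dimension $n^2$ over
its center, the fraction field of $\gr(F)$. Thus $Q$ is a division algebra of
degree $n$. If $u\in\ovl D$ is fixed by $M^\times$, then $u$ and $\gr(M)$
generate a commutative subfield of $Q$. By \eqref{basis.equ} and
\eqref{defectless.equ}, its degree over $Z(Q)$ is at least
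\[
[\ovl M(u):\ovl F]\,|\Gamma_M:\Gamma_F|\,=\,[\ovl M(u):\ovl M]\cdot n.
\]
This degree cannot exceed $n$, so $u\in\ovl M$. Conversely, $M^\times$ fixes
$\ovl M$ because $M$ is commutative.
\end{proof}

\subsection{Normal and Galois subfields}

The next statement is \cite[Proposition~2]{hanke}; see also
\cite[Proposition~14.2]{hanke-thesis}. The case $k=Z(A)$ is
\cite[Lemma~3]{saltman}.

\begin{prop}[Saltman, Hanke]\label{saltman.prop}
Let $A$ be a finite-dimensional division algebra over a field $k$, with
$Z(A)$ separable over $k$. If some maximal subfield of $A$ is normal over
$k$, then some maximal subfield of $A$ is Galois over $k$.
\end{prop}

\section{Maximal subfields of tame division algebras}

From now on $D$ is tame. We begin with the ``if'' part of
Theorem~\ref{main.thm}.

\begin{prop}\label{lift.prop}
Let $L$ be a maximal subfield of $\ovl D$ which is Galois over $\ovl F$. Then
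$L$ is the residue field of a maximal subfield of $D$ which is Galois and
tamely ramified over $F$.
\end{prop}

\begin{proof}
Write $L=\ovl F(\ovl x)$ with $x\in D$, and lift the minimal polynomial of
$\ovl x$ to a monic $f\in F[X]$. By Hensel's lemma $f$ splits into distinct
linear factors over $F(x)$. Its roots generate a Galois extension of $F$
whose residue field contains $L$. We may therefore choose $M$ maximal among
the subfields of $D$ that are Galois over $F$ and satisfy $\ovl M\supseteq L$.

Let $C=C_D(M)$, a division algebra with center $M$. As $\ovl C$ centralizes
the maximal subfield $L$, we have $\ovl C=\ovl M=L$. As $C^\times$ acts
trivially on $\ovl M\supseteq Z(\ovl D)$, we have
$\Gamma_C\subseteq\ker\theta_D$. By \eqref{defectless.equ} and (T3), it follows
that $M/F$ is tamely ramified and that $[C:M]=|\Gamma_C:\Gamma_M|$ is prime to
$p$. It remains to show that $C=M$.

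Suppose not, and pick $t\in C^\times$ whose value has prime order $\ell\neq p$
modulo $\Gamma_M$. Since $\ovl C=\ovl M$, there is $a\in M^\times$ such that
$t^\ell a^{-1}$ has residue $1$. This element has an $\ell$-th root in $M(t)$.
Dividing $t$ by that root, we may assume $t^\ell=a$.

If $d\in D^\times$ normalizes $M$, then $dtd^{-1}$ lies in $C$ and has the same
value as $t$. Hence $\wt d\,\wt t\,\wt d^{\,-1}=\lambda_d\,\wt t$ for some
$\lambda_d\in\ovl C=\ovl M$. Since $\wt t$ commutes with $\ovl M$, taking
$\ell$-th powers gives
\begin{equation}\label{commutator.equ}
\ovl{dad^{-1}a^{-1}}\,=\,\lambda_d^{\,\ell}.
\end{equation}
We use this twice. First, Lemma~\ref{central.lem} and the choice of $v(t)$
show that $\wt t$ is not central in $\gr(C)$, so $\lambda_d\neq1$ for some
$d\in C^\times$. For this $d$, \eqref{commutator.equ} reads
$\lambda_d^{\,\ell}=1$. Thus $\ovl M$, and hence $M$, contains a primitive
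$\ell$-th root of unity. Second, by the Skolem--Noether theorem every
$\sigma\in\Gal(M/F)$ is the restriction of some $\inn(d)$. So
\eqref{commutator.equ} and Hensel's lemma give
$\sigma(a)\in a\,M^{\times\ell}$.

Consequently the separable extension $M(t)/M$ is a splitting field of
$\prod_\sigma\bigl(X^\ell-\sigma(a)\bigr)\in F[X]$. Hence $M(t)$ is Galois over
$F$, contrary to the maximality of $M$.
\end{proof}

We turn to the ``only if'' part. We use Galois descent in the following form
\cite[Lemma~2.3.8]{gs}: if a finite group acts faithfully on a field $L$ and
semilinearly on an $L$-vector space, then that space is spanned by its fixed
vectors.

\begin{prop}\label{residue.prop}
Let $M$ be a maximal subfield of $D$ which is normal over $F$, and let
$N=\{d\in D^\times\mid dMd^{-1}=M\}$. Let $L$ be maximal among the $N$-stable
subfields of $\ovl D$ containing $\ovl M$. Then $L$ is a maximal subfield of
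$\ovl D$, and $L$ is normal over $\ovl F$.
\end{prop}

Such an $L$ exists, because $\ovl M$ itself is $N$-stable.

\begin{proof}
Let $E=C_{\ovl D}(L)$. Both $E$ and the field $Z(E)\supseteq L$ are $N$-stable,
so $Z(E)=L$. Let $G\subseteq H$ be the images of $M^\times\subseteq N$ in
$\Aut(E)$. For $d\in N$ and $m\in M^\times$, the commutator $dmd^{-1}m^{-1}$
lies in $M$ and has value $0$. It thus acts as conjugation by an element of
$\ovl M\subseteq L$, which is trivial on $E$. Hence $G$ is central in $H$.

We claim that $G$ acts faithfully on $L$. If $g\in G$ is the identity on
$L=Z(E)$, then $g=\inn(u)$ for some $u\in E^\times$, by the Skolem--Noether
theorem. For every $h\in H$ we have
\[
\inn(h(u))\,=\,hgh^{-1}\,=\,g\,=\,\inn(u),
\]
so $h(u)\in Lu$. The field $L(u)$ is therefore $N$-stable. This forces $u\in L$
and $g=1$, as claimed.

In particular $G$ embeds in the finite group $\Aut(L/\ovl F)$. By Galois
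descent, $E$ is spanned over $L$ by elements fixed by $G$. These lie in
$\ovl M\subseteq L$ by Lemma~\ref{fixed.lem}. Thus $E=L$, that is, $L$ is a
maximal subfield of $\ovl D$.

For normality, consider the fixed field $L^N$. By Lemma~\ref{fixed.lem}, any
element of $L^N$ is the residue $\ovl x$ of some $x\in M$. The minimal
polynomial of $x$ over $F$ splits in $M$, and its roots are the images of $x$
under $\Aut(M/F)$. By the Skolem--Noether theorem they are $N$-conjugates of
$x$, so they all have residue $\ovl x$. Hence a power of $X-\ovl x$ lies in
$\ovl F[X]$, and $L^N/\ovl F$ is purely inseparable. Since $L/L^N$ is Galois,
the number of $\ovl F$-automorphisms of $L$ equals the separable degree of
$L/\ovl F$. So $L/\ovl F$ is normal.
\end{proof}

\begin{rem}
\begin{enumerate}
\item If $\ovl M/\ovl F$ is separable, then $L^N=\ovl F$, so $L$ is already
Galois over $\ovl F$. Proposition~\ref{saltman.prop} is therefore unnecessary
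when $\ovl F$ is perfect or $\deg D$ is prime to $p$.
\item The role of $u$ can be seen in degree $4$. Let $(a,b)_k$ be a quaternion
division algebra over a field $k$ of characteristic not $2$, let
$F=k((s))((t))$, and let $D=(a,b)_F\otimes_F(s,t)_F$, with standard generators
$i,j$ and $x,y$ for the two factors. Then $M=F(ix,jy)$ is a Galois maximal
subfield, but $\ovl M\cdot Z(\ovl D)=k$ is not maximal in $\ovl D=(a,b)_k$. The
element $ix\in M^\times$ acts on $\ovl D$ as $\inn(i)$, and adjoining $u=i$
gives the $N$-stable maximal subfield $k(i)$.
\end{enumerate}
\end{rem}

We now obtain Theorem~\ref{main.thm}, together with its refinement in
\cite[\S3]{hnw}.

\begin{cor}
For a tame division algebra $D$ with Henselian center $F$, the following
conditions are equivalent:
\begin{enumerate}
\item[(a)] some maximal subfield of $D$ is Galois over $F$;
\item[(b)] some maximal subfield of $\ovl D$ is Galois over $\ovl F$;
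\item[(c)] some maximal subfield of $D$ is Galois and tamely ramified over $F$.
\end{enumerate}
They are also equivalent to each of the conditions {\rm(a$'$), (b$'$), (c$'$)}
in which ``Galois'' is weakened to ``normal''.
\end{cor}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(a$'$) and
(c)$\Rightarrow$(c$'$)$\Rightarrow$(a$'$) are trivial.
Proposition~\ref{residue.prop} gives (a$'$)$\Rightarrow$(b$'$). By (T2),
Proposition~\ref{saltman.prop} applies to $\ovl D$ over $\ovl F$ and gives
(b$'$)$\Rightarrow$(b). Finally, Proposition~\ref{lift.prop} gives
(b)$\Rightarrow$(c).
\end{proof}

\end{document}
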